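\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theor}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Q}{Question}
\numberwithin{equation}{section}

\begin{document}

\title{Vicsek trees and ends of leaves in solenoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Clark, Fokkink and Lukina constructed, for each $n>1$, a weak solenoid with a residual set of $1$-ended leaves, uncountably many $2$-ended leaves and exactly one $2n$-ended leaf. We give a short, self-contained proof of their theorem. The monodromy of our solenoid is generated by $2n$ involutions, defined by a single formula, and all its orbit graphs are trees. A variation gives the exceptional leaf any finite number $m\geq 3$ of ends, and shows that in a solenoid with a residual set of $1$-ended leaves almost every leaf can have $2$ ends.
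\end{abstract}

\maketitle

\section{Introduction}

A \emph{weak solenoid} is the inverse limit $X$ of a sequence $M_0\leftarrow M_1\leftarrow\cdots$ of closed connected manifolds and covering maps of degree greater than one. It fibres over the \emph{base} $M_0$ with a Cantor set fibre, and it is a compact minimal foliated space. Its \emph{leaves} are its path components, each with the topology of a covering space of $M_0$.

The number of ends of a typical leaf in a compact foliated space is severely restricted. Ghys \cite{G} proved that almost every leaf for a harmonic measure has $0$, $1$, $2$ or a Cantor set of ends, and Cantwell and Conlon \cite{CC} proved a counterpart for Baire category. By a theorem of Blanc \cite{B}, if the $2$-ended leaves of a compact minimal foliated space form a residual set, then no leaf has more than $2$ ends. Clark, Fokkink and Lukina \cite[Theorem 1.1]{CFL} showed that there is no such bound when the generic leaf has $1$ end. Our purpose is to give a simple proof of their result.

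\begin{Theor}\label{main}
For every $n>1$ there is a weak solenoid $X$ over the closed orientable surface of genus $2$ with the following properties.
\begin{enumerate}
\item The union of the $1$-ended leaves is residual in $X$.
\item There are uncountably many $2$-ended leaves, and their union is meagre.
\item Exactly one leaf has more than $2$ ends, and it has $2n$ ends.
\end{enumerate}
\end{Theor}

The proof in \cite{CFL} treats $n=2$ by means of Schori's solenoid \cite{S}. The points of the fibre are divided into four types, and for each type the ends are counted by projecting balls and paths to a tower of finite graphs. Larger $n$ are reached by two modifications of the tower, according to the parity of $n$. We use a different solenoid, defined for all $n$ by the rule \eqref{rule} below. Each of its orbit graphs is an increasing union of finite trees. The edges leaving one of these trees can be read off from the rule, and their number bounds the number of ends from above. For the lower bound it is enough, in a tree, to walk without turning back.

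The closest earlier work concerns self-similar groups. Ends of orbit graphs were computed for the Basilica group in \cite{DDMN}, and a general method for bounded automata is given in \cite{BDN}. Cavaleri, D'Angeli, Donno and Rodaro \cite{CDDR} showed that the orbits of the star automaton group on $n$ generators have $1$, $2$ or $2n$ ends, with uncountably many of the second kind and one of the third. After a suspension and a category argument, this also yields Theorem \ref{main}. Their generators act as adding machines, so their finite graphs, like Schori's, contain long cycles which open up in the limit, and their classification starts from a study of these finite graphs.

We keep the star-shaped alphabet of \cite{CDDR}, but let each generator change only one letter of a word, as in the Hanoi Towers groups of Grigorchuk and \v{S}uni\'c \cite{GS}. This removes the cycles, and with them the need to compare an orbit with its finite quotients. For $n=2$ the resulting trees are the usual approximations to the Vicsek fractal \cite{V}. The finite pieces we use are the tile graphs of \cite{BDN}. Writing an orbit as a union of trees and counting the edges which leave them is also how Reinke \cite[Theorem 5.5]{R} treats iterated monodromy groups of exponential maps. No result of these papers is needed below.

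A small change in the construction gives more.

\begin{Theor}\label{extra}
Theorem \ref{main} holds with any integer $m\geq3$ in place of $2n$. Moreover, $X$ can be chosen so that the union of the $2$-ended leaves has full measure for a harmonic measure.
\end{Theor}

The second statement gives a negative answer to \cite[Question 1]{CFL}, which asks whether the topologically generic number of ends in a solenoid must also be the almost sure one. According to \cite{CFL}, Blanc announced an example of this kind among general foliated spaces. For foliated $2$-complexes, see Dynnikov and Skripchenko \cite{DS}.

Section \ref{sec:prelim} recalls the standard passage from graphs to solenoids. Theorem \ref{main} is proved in Sections \ref{sec:trees} and \ref{sec:ends}, and Theorem \ref{extra} in Section \ref{sec:general}. Section \ref{sec:concl} closes with a question.

\section{Preliminaries: ends of graphs and ends of leaves}\label{sec:prelim}

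\subsection{Ends of graphs}

Let $T$ be an infinite, connected, locally finite graph, exhausted by non-empty finite sets of vertices $K_0\subset K_1\subset\cdots$. The number of infinite components of $T\setminus K_k$ is non-decreasing in $k$. Its limit $e(T)\geq1$ does not depend on the exhaustion, and is the \emph{number of ends} of $T$. For a manifold one uses compact sets and unbounded components in the same way. Two facts follow at once.

\begin{itemize}
\item[(E1)] If at most $r$ edges leave $K_k$ for infinitely many $k$, then $e(T)\leq r$. Indeed, every component of $T\setminus K_k$ is attached to $K_k$ by an edge.
\item[(E2)] If $T$ is a tree, and $r$ infinite paths without backtracking leave a vertex $v$ along distinct edges, then $e(T)\geq r$. Indeed, they run in distinct infinite components of $T\setminus\{v\}$.
\end{itemize}

\subsection{The solenoid of a family of involutions}

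Let $A_1,A_2,\ldots$ be finite alphabets with at least two letters each. Put $W_k=A_1\times\cdots\times A_k$, and let $F=\prod_k A_k$ be the Cantor set of infinite words. Let $s_i$, $i\in I$, be involutions of $F$, where $2\leq|I|<\infty$. The \emph{orbit graph} $\Gamma$ has vertex set $F$, and one edge labelled $i$ for each pair $\{x,s_ix\}$ with $s_ix\neq x$. Thus $\deg x$ is the number of $i$ for which $s_i$ moves $x$. The next lemma is the usual suspension construction.

\begin{Lemma}\label{susp}
Suppose that, for every $k$, the first $k$ letters of $s_ix$ depend only on $i$ and the first $k$ letters of $x$, and that the induced permutations of $W_k$ generate a transitive group. Then there are a weak solenoid $X$ over the surface of genus $2$ and a bijection $T\mapsto L_T$ from the components of $\Gamma$ to the leaves of $X$ such that $e(L_T)=e(T)$. If a union of components is meagre in $F$, then the union of the corresponding leaves is meagre in $X$.
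\end{Lemma}

\begin{proof}
Cut a closed orientable surface $M_0$ of genus $|I|$ along one meridian $C_i$ in each handle. The result is a compact connected surface $P$, bounded by two copies $C_i^\pm$ of each $C_i$. Form $X$ from $P\times F$ by gluing $C_i^+\times\{x\}$ to $C_i^-\times\{s_ix\}$ by the identity of $C_i$, for all $i$ and $x$.

The same gluing turns $P\times W_k$ into a closed surface $M_k$, which is connected by transitivity. Deleting the last letter defines a covering $M_k\to M_{k-1}$ of degree $|A_k|$. Since $F=\varprojlim W_k$, the natural map $X\to\varprojlim M_k$ is a continuous bijection, hence a homeomorphism by compactness. As $M_0$ covers the surface of genus $2$, that surface can replace $M_0$ as the base.

The leaves are the surfaces $L_T$ glued from the pieces $P\times\{x\}$, $x\in T$. The pieces indexed by a finite set $K\subset T$ form a compact subset of $L_T$, and such subsets exhaust $L_T$. The components of the complement of this subset correspond to those of $T\setminus K$, the unbounded ones to the infinite ones. Hence $e(L_T)=e(T)$.

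Finally, let $N\subset F$ be closed and nowhere dense. The image of $P\times N$ in $X$ is compact, and it meets the dense open set $\operatorname{int}P\times F$ in $\operatorname{int}P\times N$, so it is nowhere dense. Taking countable unions gives the last statement.
\end{proof}

\section{Solenoids modelled on trees}

\subsection{The Vicsek trees}\label{sec:trees}

Fix $n>1$. Let $I=\{\pm1,\ldots,\pm n\}$, $A=I\cup\{0\}$ and $F=A^{\mathbb N}$. We write $\bar\imath$ for $-i$, and $i^k$ for the letter $i$ repeated $k$ times. For $i\in I$ let $s_i$ be the involution which exchanges
\begin{equation}\label{rule}
i^k\,0\,y\ \longleftrightarrow\ i^k\,\bar\imath\,y\qquad(k\geq0,\ y\in F)
\end{equation}
and fixes all other words. In other words, $s_i$ finds the first letter different from $i$ and applies the transposition $(0\ \bar\imath)$ to it. Two words are \emph{cofinal} if they differ in finitely many places. We denote by $A^ky$ the set of words $wy$ with $w\in A^k$.

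\begin{Lemma}\label{tree}
For all $k\geq0$ and $y\in F$, the subgraph of $\Gamma$ induced on $A^ky$ is a tree, and exactly $\deg y$ edges leave it. The components of $\Gamma$ are trees, and their vertex sets are the cofinality classes.
\end{Lemma}

\begin{proof}
The set $A^0y$ is a single vertex. The set $A^{k+1}y$ is the disjoint union of the sets $A^kay$, $a\in A$. By \eqref{rule}, the edges between these sets consist of one edge from $A^k0y$ to each of the others. Trees joined in this way form a tree, so the first claim follows by induction.

An edge leaves $A^ky$ exactly when it changes a letter of $y$. These are the edges from $i^ky$ to $i^ks_i(y)$ with $s_iy\neq y$, and there are $\deg y$ of them.

Each edge changes one letter, so no edge leaves a cofinality class. The class of $x=x_1x_2\ldots$ is the increasing union of the trees $K_k(x)=A^kx_{k+1}x_{k+2}\ldots$, and so it is a tree.
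\end{proof}

\subsection{Ends of the components}\label{sec:ends}

Let $T_x$ be the component of $x\in F$.

\begin{Prop}\label{ends}
The trees $T_x$ have the following numbers of ends.
\begin{enumerate}
\item If the word $12$ occurs in $x$ infinitely often, then $e(T_x)=1$.
\item If $x$ is not cofinal with $0^\infty$, then $e(T_x)\leq2$. Equality holds if $x\in\{0,1\}^{\mathbb N}$ contains both letters infinitely often.
\item If $x=0^\infty$, then $e(T_x)=2n$.
\end{enumerate}
\end{Prop}

\begin{proof}
\emph{Upper bounds.} Every word $y$ has degree at most $2n$. If $y$ begins with a letter $i\neq0$, then only $s_i$ and $s_{\bar\imath}$ can move it, so $\deg y\leq2$. If $y$ begins with $12$, then $s_1$ fixes it as well, so $\deg y\leq1$. By Lemma \ref{tree}, the number of edges leaving $K_k(x)$ is the degree of $x_{k+1}x_{k+2}\ldots$, and (E1) gives all three upper bounds.

\emph{Lower bounds.} For $1\leq i\leq n$, let $Z_i$ be the set of words in the letters $0,i,\bar\imath$ with infinitely many zeros. By \eqref{rule}, both $s_i$ and $s_{\bar\imath}$ map $Z_i$ to itself without fixed points. Applying them alternately to $x\in Z_i$ produces two infinite paths, one starting with an edge labelled $i$ and one with an edge labelled $\bar\imath$. They do not backtrack, because consecutive edges have different labels. By (E2), $e(T_x)\geq2$ for $x\in Z_1$, which completes (2). The word $0^\infty$ lies in every $Z_i$, so $2n$ such paths leave it along distinct edges, which completes (3).
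\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{rule}, the $s_i$ act on prefixes of length $k$, and this action is transitive because $A^ky$ is connected. Let $X$ be the solenoid given by Lemma \ref{susp}. By Proposition \ref{ends}, the leaf of $0^\infty$ has $2n$ ends and every other leaf has $1$ or $2$. Uncountably many words lie in $2$-ended components, and each component is countable, so there are uncountably many $2$-ended leaves.

For each $k$, the words containing $12$ after position $k$ form a dense open subset of $F$. The words in the intersection of these sets lie in $1$-ended components. Hence the union of the components with more than one end is meagre in $F$, and the union of the leaves with more than one end is meagre in $X$.
\end{proof}

\subsection{Generalised example: a solenoid with an $m$-ended leaf}\label{sec:general}

The alphabet above can be viewed as $n$ paths $\bar\imath,0,i$ joined at their midpoints. We now join paths at their endpoints instead, and let one of them grow.

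\begin{proof}[Proof of Theorem \ref{extra}]
Let $I=\{\pm1,\ldots,\pm m\}$. For $k\geq1$ let $A_k$ be the vertex set of a tree made of $m$ paths, called \emph{legs}, issuing from a common vertex $0$. Leg $1$ has length $2^k$, and the others have length $2$. Label the edges of leg $j$ alternately by $j$ and $-j$, starting with $j$ at $0$. For each $i\in I$, exactly one vertex $c_k(i)$ of leg $|i|$ meets no edge labelled $i$: it is the tip of the leg if $i>0$, and $0$ if $i<0$. Put $c(i)=c_1(i)c_2(i)\ldots$.

To define $s_ix$, find the first $k$ with $x_k\neq c_k(i)$, and move $x_k$ across the edge labelled $i$ at that vertex. If there is no such $k$ or no such edge, put $s_ix=x$. These are involutions which act on prefixes. Let $K_k(x)$ be the set of words which agree with $x$ after position $k$. It consists of sets of the form $K_{k-1}(\cdot)$, one for each vertex of $A_k$, joined by one edge for each edge of $A_k$. As in Lemma \ref{tree}, the sets $K_k(x)$ are therefore trees, and so are the components of $\Gamma$, which are the cofinality classes. Thus Lemma \ref{susp} gives a solenoid $X$.

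\emph{Upper bounds.} At most one edge labelled $i$ leaves $K_k(x)$, since it must start at $c_1(i)\ldots c_k(i)x_{k+1}\ldots$. If there is one, then there is a first $t>k$ with $x_t\neq c_t(i)$, and $x_t$ meets an edge labelled $i$. In particular $x_{k+1}$ lies on leg $|i|$. So the number of edges leaving $K_k(x)$ is at most $m$ if $x=0^\infty$, at most $2$ if $x_{k+1}\neq0$, and at most $1$ if $x_{k+1}$ and $x_{k+2}$ are the tips of legs $1$ and $2$ respectively. For a residual set of words the last condition holds for infinitely many $k$. By (E1), the $1$-ended leaves form a residual set, the leaf of $0^\infty$ has at most $m$ ends, and all other leaves have at most $2$.

\emph{Lower bounds.} The involution $s_i$ preserves the set of words with all letters on leg $|i|$, and its only fixed point there is $c(i)$. For $j>0$, apply $s_j,s_{-j},s_j,\ldots$ to $0^\infty=c(-j)$. The resulting path cannot return to $0^\infty$, since it runs in a tree without backtracking. It cannot reach $c(j)$, which is not cofinal with $0^\infty$. So it is infinite, and $e(T_{0^\infty})=m$ by (E2). A word whose letters are all interior vertices of leg $1$ is cofinal with neither $c(1)$ nor $c(-1)$. So $s_1$ and $s_{-1}$ produce two infinite paths from it, and its component has $2$ ends. There are uncountably many such words, hence uncountably many such components.

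\emph{Measure.} Let $\mu$ be the product of the uniform probability measures on the $A_k$. Only $2m$ vertices of $A_k$ are not interior to leg $1$, and $\sum_k 2m/|A_k|<\infty$. By the Borel--Cantelli lemma, $\mu$-almost every word is cofinal with a word of the kind just considered, so its component has $2$ ends. Each $s_i$ permutes every $W_k$, and so preserves $\mu$. Fix a Riemannian metric on the base. The product of the leafwise area with the invariant transverse measure $\mu$ is a harmonic measure on $X$, as is every such product \cite{Gar}. It gives full measure to the union of the $2$-ended leaves.
\end{proof}

\section{Conclusions}\label{sec:concl}

When the orbit graphs of a solenoid are trees, the end structure found in \cite{CFL} follows from three bounds on vertex degrees and the paths traced by pairs of involutions. The action used for Theorem \ref{main} is generated by a finite automaton. To separate measure from category in Theorem \ref{extra} we used alphabets of growing size, and we do not know whether a finite automaton can do the same.

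\begin{Q}
Is there a level-transitive group generated by a finite automaton whose orbit graphs have $1$ end on a residual set of words, and $2$ ends on a set of full uniform measure?
\end{Q}

\begin{thebibliography}{99}

\bibitem{B} E. Blanc, \emph{Laminations minimales r\'esiduellement \`a 2 bouts}, Comment. Math. Helv. \textbf{78} (2003), 845--864.

\bibitem{BDN} I. Bondarenko, D. D'Angeli and T. Nagnibeda, \emph{Ends of Schreier graphs and cut-points of limit spaces of self-similar groups}, J. Fractal Geom. \textbf{4} (2017), 369--424.

\bibitem{CC} J. Cantwell and L. Conlon, \emph{Generic leaves}, Comment. Math. Helv. \textbf{73} (1998), 306--336.

\bibitem{CDDR} M. Cavaleri, D. D'Angeli, A. Donno and E. Rodaro, \emph{On an uncountable family of graphs whose spectrum is a Cantor set}, Groups Geom. Dyn. \textbf{20} (2026), 21--54.

\bibitem{CFL} A. Clark, R. Fokkink and O. Lukina, \emph{The Schreier continuum and ends}, Houston J. Math. \textbf{40} (2014), 569--599; arXiv:1007.0746.

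\bibitem{DDMN} D. D'Angeli, A. Donno, M. Matter and T. Nagnibeda, \emph{Schreier graphs of the Basilica group}, J. Mod. Dyn. \textbf{4} (2010), 167--205.

\bibitem{DS} I. Dynnikov and A. Skripchenko, \emph{On typical leaves of a measured foliated 2-complex of thin type}, arXiv:1309.4884.

\bibitem{Gar} L. Garnett, \emph{Foliations, the ergodic theorem and Brownian motion}, J. Funct. Anal. \textbf{51} (1983), 285--311.

\bibitem{G} \'E. Ghys, \emph{Topologie des feuilles g\'en\'eriques}, Ann. of Math. (2) \textbf{141} (1995), 387--422.

\bibitem{GS} R. Grigorchuk and Z. \v{S}uni\'c, \emph{Asymptotic aspects of Schreier graphs and Hanoi Towers groups}, C. R. Math. Acad. Sci. Paris \textbf{342} (2006), 545--550.

\bibitem{R} B. Reinke, \emph{Iterated monodromy groups of exponential maps}, arXiv:2004.12653.

\bibitem{S} R. M. Schori, \emph{Inverse limits and homogeneity}, Trans. Amer. Math. Soc. \textbf{124} (1966), 533--539.

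\bibitem{V} T. Vicsek, \emph{Fractal models for diffusion controlled aggregation}, J. Phys. A \textbf{16} (1983), L647--L652.

\end{thebibliography}

\end{document}
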